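\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lemma}[theo]{Lemma}
\newtheorem{cor}[theo]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theo]{Definition}
\newtheorem{question}{Question}

\newcommand{\TT}{\mathbb{T}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\DD}{\mathbb{D}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\XX}{\mathbb{X}}
\newcommand{\YY}{\mathbb{Y}}
\newcommand{\hT}{\hat{\mathcal{T}}}
\newcommand{\hTT}{\hat{\mathbb{T}}^\omega}
\newcommand{\F}{\mathbf{F}}
\newcommand{\Pl}{\mathbf{P}^1}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Age}{Age}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\PSL}{\mathrm{PSL}}
\newcommand{\PGL}{\mathrm{PGL}}
\newcommand{\PGaL}{\mathrm{P\Gamma L}}

\title{Failure of the Hrushovski property for the 2-cover\\ of the generic tournament}
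\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Pawliuk and Soki\'c proved that the automorphism group of the 2-cover of the generic tournament is amenable and uniquely ergodic, and left open whether its age has the Hrushovski property (EPPA). We show that it does not, and we find the exact point of failure: the partial automorphisms of the 2-cover of a finite tournament extend to automorphisms of a finite 2-cover if and only if the tournament has at most four vertices. It follows that a locally finite subgroup can have the same orbits as the full automorphism group on triples, but never on quadruples. We obtain equally sharp negative results for the even and the $\HH_4$-free 3-hypertournaments. The proofs combine an observation of Babai and Cameron with the theorems of Brauer--Suzuki and Gorenstein--Walter.
\end{abstract}

\section{Introduction}

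A finite structure $\mathbb B$ is a \emph{witness} for a substructure $\mathbb A$ if every isomorphism between substructures of $\mathbb A$ extends to an automorphism of $\mathbb B$. A class is a \emph{Hrushovski class}, or has EPPA, if each of its members has a witness in the class. Hrushovski \cite{Hr} proved this for finite graphs. For the age of a homogeneous structure, the property says that the automorphism group contains an increasing chain of compact subgroups with dense union \cite{KR}. It therefore implies amenability, and it plays a central part in the study of unique ergodicity by Angel, Kechris and Lyons \cite{AKL}.

\subsection{Amenability and the Hrushovski property.}

Pawliuk and Soki\'c \cite{PS} went through Cherlin's classification \cite{Ch} of the countable homogeneous directed graphs with three questions. Is the automorphism group amenable? Is it uniquely ergodic? Is the age a Hrushovski class? They answered the first in every case, and the second in all cases but one, which Jahel \cite{Ja} later settled.

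The third question is known to have a positive answer for the digraphs omitting a set of tournaments \cite{He}, and for the generic multipartite and semi-generic digraphs \cite{HJKS}. For the generic tournament $\TT^\omega$ it is the problem of Herwig and Lascar \cite{HL}. Our subject is the 2-cover $\hTT$ of the generic tournament. This case is listed as open in \cite{PS} and in \cite{Hu}, where it is described as appearing very similar to the case of tournaments. Its undirected counterpart has the Hrushovski property \cite{EHKN}. We show that $\hTT$ does not, for a reason which is absent from both of these neighbouring problems.

\subsection{Summary of results.}

Write $\hT=\Age(\hTT)$. Each vertex of a 2-cover has a single non-neighbour, its \emph{twin}.

\begin{theo}\label{thm:cover}
The 2-cover of a finite tournament $\TT$ has a witness in $\hT$ if and only if $\TT$ has at most four vertices. In particular, $\hT$ is not a Hrushovski class.
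\end{theo}

So there is an obstruction on ten vertices, and every larger 2-cover is also an obstruction. Since $\hTT$ is interpretable in the generic tournament, the failure does not come from a definable order, as it does for $\mathbb Q$. For the automorphism group we obtain the following.

\begin{theo}\label{thm:group}
Let $G=\Aut(\hTT)$.
\begin{enumerate}
\item Some locally finite subgroup of $G$ has the same orbits as $G$ on triples of vertices.
\item No locally finite subgroup of $G$, and no union of an increasing chain of compact subgroups, has the same orbits as $G$ on quadruples of vertices.
\end{enumerate}
In particular the amenable, uniquely ergodic group $G$ has no dense locally finite subgroup.
\end{theo}

Identifying twins turns a 2-cover into an \emph{even 3-hypertournament}, which is the same thing as a switching class of tournaments. Kone\v cn\'y \cite{Ko} recently disproved the Hrushovski property for many classes of $n$-hypertournaments with $n\geq4$. These include the even 5-hypertournaments and the classes of Sullivan \cite{Su} in those arities. We treat the two principal classes in arity three, which are defined in \S\ref{sec:prelim}.

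\begin{theo}\label{thm:hyper}
Let $\XX$ be a finite 3-hypertournament.
\begin{enumerate}
\item If $\XX$ is even, then it has an even witness if and only if $|X|\leq4$.
\item If $\XX$ is $\HH_4$-free, then it has an $\HH_4$-free witness if and only if $|X|\leq2$.
\end{enumerate}
\end{theo}

\begin{center}
\begin{tabular}{lll}
Results\\ \hline
Class & Hrushovski? & A witness exists exactly for\\ \hline
Antipodal metric spaces of diameter 3 & Yes, \cite{EHKN} & all members\\
Multipartite and semi-generic digraphs & Yes, \cite{HJKS} & all members\\ \hline
2-covers of tournaments & No, \S\ref{sec:fail} & at most 4 pairs of twins\\
Even 3-hypertournaments & No, \S\ref{sec:fail} & at most 4 vertices\\
$\HH_4$-free 3-hypertournaments & No, \S\ref{sec:fail} & at most 2 vertices\\ \hline
\end{tabular}
\end{center}

We do not settle the unique ergodicity problem of \cite{AKL}. Nor do we treat the Hrushovski property for tournaments, or for digraphs omitting an independent set.

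\subsection{The method.}

Babai and Cameron \cite{BC} observed that the automorphism group of a finite switching class of tournaments has cyclic or dihedral Sylow 2-subgroups. We use their observation, together with the Paley examples that go with it. Restrictions on involutions are also behind the negative results of \cite{Ko}.

By the Gorenstein--Walter theorem, such a group is close to $\PSL_2(q)$ once its largest normal subgroup of odd order has been factored out. That subgroup can be very large and complicated. Our main point is that it is of no help in extending partial automorphisms: any two vertices of a hypertournament can be exchanged, so they stay distinct in the quotient. What remains is essentially an action on a projective line, where cross-ratios leave too little freedom to accommodate five vertices.

Section \ref{sec:prelim} contains definitions and the results we quote. Section \ref{sec:covers} passes from 2-covers to hypertournaments, and \S\ref{sec:small} constructs the witnesses that exist. The negative results are proved in \S\ref{sec:fail}, and Theorem \ref{thm:group} in \S\ref{sec:lf}.

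\section{Preliminaries}\label{sec:prelim}

\subsection{Hypertournaments.}

A \textbf{3-hypertournament} $\XX$, or simply a \textbf{hypertournament}, is a set $X$ with a function $\omega$ from triples of distinct elements to $\{1,-1\}$ which changes sign when two arguments are exchanged. A triple is \textbf{positive} if its value is $1$. We call $\XX$ \textbf{even} if
\begin{equation}\label{eq:even}
\omega(a,b,c)\,\omega(a,b,d)\,\omega(a,c,d)\,\omega(b,c,d)=1
\end{equation}
for all distinct $a,b,c,d$. The \textbf{link} of a vertex $o$ is the tournament on $X\setminus\{o\}$ in which $x\to y$ if and only if $\omega(o,x,y)=1$. By \eqref{eq:even}, an even hypertournament is determined by the link of any one vertex.

Consequently there are two even hypertournaments on four vertices.
\begin{itemize}
\item $\CC_4$ is the cyclic order. Its links are transitive, and its automorphism group is generated by a 4-cycle.
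\item $\HH_4$ has vertices $1,2,3,4$, and $\omega(x,y,z)$ is the sign of the permutation $(x,y,z,w)$, where $w$ is the remaining vertex. Its links are 3-cycles, and its automorphism group is $A_4$.
\end{itemize}
A hypertournament is \textbf{$\HH_4$-free} if $\HH_4$ does not embed into it.

We will often use two trivial facts. Every bijection between two-element subsets of a hypertournament is a partial automorphism. So is a cyclic permutation of any three vertices.

\subsection{2-covers.}

In a directed graph put $\sigma(v,w)=1$ if $v\to w$, and $\sigma(v,w)=-1$ if $w\to v$. The \textbf{2-cover} of a tournament $\TT$ has vertex set $T\times\{1,-1\}$, and
\[
\sigma\big((x,i),(y,j)\big)=ij\,\sigma(x,y)\qquad(x\neq y).
\]
The vertices $(x,1)$ and $(x,-1)$ are not adjacent. They are \textbf{twins}, and we write $v'$ for the twin of $v$. Thus $\sigma(v',w)=-\sigma(v,w)$. The convention in \cite{PS} differs from ours by reversing $\TT$, which does not change the class obtained.

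The members of $\hT$ are the induced subgraphs of finite 2-covers. Each of them can be completed to a 2-cover by adding the missing twins, and isomorphisms extend uniquely to the completions.

\subsection{Finite groups.}

For a finite group $\Gamma$, let $O(\Gamma)$ be its largest normal subgroup of odd order. The Klein four-group counts as dihedral. We use the following results.

\begin{enumerate}
\item[(F1)] A finite 2-group with at most one involution is cyclic or generalized quaternion. The quotient of a generalized quaternion group by its centre is dihedral \cite[Chapter 5]{Go}.
\item[(F2)] (Burnside; see \cite[Chapter 7]{Go}.) If $\Gamma$ has cyclic Sylow 2-subgroups, then $\Gamma/O(\Gamma)$ is a cyclic 2-group.
\item[(F3)] (Brauer--Suzuki \cite{BS}.) If $\Gamma$ has generalized quaternion Sylow 2-subgroups, then $\Gamma/O(\Gamma)$ has a central involution. It is then the only involution of $\Gamma/O(\Gamma)$.
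\item[(F4)] (Gorenstein--Walter \cite{GW}.) If $\Gamma$ has dihedral Sylow 2-subgroups, then $\Gamma/O(\Gamma)$ is a 2-group, or $A_7$, or a subgroup of $\PGaL_2(q)$ containing $\PSL_2(q)$ for some odd $q$.
\item[(F5)] (Dickson; see \cite[II.8.27]{Hup}.) For odd $q$, a subgroup of $\PGL_2(q)$ of odd order either is cyclic or fixes exactly one point of the projective line $\Pl(\F_q)$.
\end{enumerate}

To read (F5) off Dickson's list, note that such a subgroup lies in $\PSL_2(q)$. If it is not cyclic, it has a nontrivial normal $p$-subgroup, where $p$ is the characteristic, and this $p$-subgroup has exactly one fixed point.

We need three further elementary facts.

\begin{lemma}\label{lem:groups}
Let $q=p^f$ be odd.
\begin{enumerate}
\item The order of a subgroup of $A_7$ of odd order divides $5$, $9$ or $21$.
\item Every subgroup of $\PGaL_2(q)$ which fixes a point of $\Pl(\F_q)$ has a normal subgroup of odd order with quotient a 2-group.
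\item If $\PSL_2(q)\leq\Gamma\leq\PGaL_2(q)$ and $\Gamma$ has dihedral Sylow 2-subgroups, then every element of order 4 in $\Gamma$ lies in $\PGL_2(q)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) The subgroup is soluble and its orbits on seven points have odd length. By Galois' theorem, a soluble transitive group of prime degree $r$ has order dividing $r(r-1)$. So an orbit of length 7 gives order 7 or 21, and orbits of lengths $5,1,1$ give order 5. Otherwise all orbits have length at most 3, and the order divides 9.

(2) It suffices to consider the whole stabilizer of $\infty$. This consists of the maps $x\mapsto\alpha x^\theta+\beta$, with $\theta$ a field automorphism. Those with $\theta=1$ and $\alpha$ of odd order form a normal subgroup of odd order. The quotient is a semidirect product of a cyclic 2-group by the cyclic group $\Aut(\F_q)$. The automorphism group of a cyclic 2-group is a 2-group, so the odd part of $\Aut(\F_q)$ is central in this quotient. Factoring it out leaves a 2-group.

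(3) If $f$ is odd, then $\PGL_2(q)$ has odd index in $\PGaL_2(q)$ and there is nothing to prove. If $f$ is even, then $q\equiv1\pmod8$. Multiplication by a primitive fourth root of unity is then an element of order 4 in $\PSL_2(q)$. Since $\PSL_2(q)$ is normal, every Sylow 2-subgroup of $\Gamma$ contains an element of order 4 from $\PSL_2(q)$. A dihedral group has at most one cyclic subgroup of order 4, so all elements of order 4 in $\Gamma$ lie in $\PSL_2(q)$.
\end{proof}

\section{2-covers and even hypertournaments}\label{sec:covers}

The correspondence in this section is standard; see \cite{BC}. We include proofs in the form we need.

\subsection{The quotient of a 2-cover.}

The \textbf{quotient} of a 2-cover has the pairs of twins $[v]=\{v,v'\}$ as its vertices, with
\[
\omega([u],[v],[w])=\sigma(u,v)\,\sigma(v,w)\,\sigma(w,u).
\]
This does not depend on the representatives, and it is alternating. In the product \eqref{eq:even}, four pairs occur twice in the same order and two pairs occur once in each order. So the quotient is an even hypertournament.

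\begin{lemma}\label{lem:lift}
Every even hypertournament is the quotient of a 2-cover. Every isomorphism between the quotients of two nonempty 2-covers has exactly two lifts to isomorphisms of the 2-covers, and they differ by the map $v\mapsto v'$.
\end{lemma}

\begin{proof}
Given $\XX$ and $o\in X$, define a tournament on $X$ by $\sigma(o,x)=1$ and $\sigma(x,y)=-\omega(o,x,y)$ for $x,y\neq o$. The quotient of its 2-cover has the same link at $o$ as $\XX$, so it is $\XX$.

For the second claim, fix a vertex $v$ of a 2-cover. Every other pair of twins contains exactly one out-neighbour of $v$, and two such out-neighbours satisfy $\sigma(u,w)=-\omega([v],[u],[w])$. Hence each of the two possible images of $v$ determines exactly one lift.
\end{proof}

\begin{prop}\label{prop:transfer}
A finite 2-cover $\CC$ has a witness in $\hT$ if and only if its quotient $\XX$ has an even witness.
\end{prop}

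\begin{proof}
Suppose $\CC$ has a witness $\DD\in\hT$. After adding twins, we may assume that $\DD$ is a 2-cover. A partial automorphism of $\XX$ lifts to a partial automorphism of $\CC$. This extends to an automorphism of $\DD$, which descends to the quotient of $\DD$. So that quotient is a witness for $\XX$.

Conversely, let $\YY$ be an even witness for $\XX$, and let $\DD$ be a 2-cover with quotient $\YY$. By Lemma \ref{lem:lift} we may identify $\CC$ with the part of $\DD$ lying over $X$. Let $\phi$ be a nonempty partial automorphism of $\CC$, and extend it to the twins of the vertices in its domain. It induces a partial automorphism of $\XX$, which extends to an automorphism of $\YY$. One of the two lifts of this automorphism extends $\phi$.
\end{proof}

\subsection{Sylow 2-subgroups.}

\begin{lemma}\label{lem:sylow}
Let $\YY$ be a nonempty finite hypertournament and let $\Gamma=\Aut(\YY)$.
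\begin{enumerate}
\item The stabilizer of each vertex has odd order.
\item \textup{(Babai--Cameron.)} If $\YY$ is even, then the Sylow 2-subgroups of $\Gamma$ are cyclic or dihedral.
\item If $\YY$ is $\HH_4$-free, then they are cyclic or generalized quaternion.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) An involution exchanges some vertices $a,b$. If it fixed a vertex $c$, we would have $\omega(a,b,c)=\omega(b,a,c)$.

(2) Let $\DD$ be a 2-cover with quotient $\YY$, and let $z$ be the map $v\mapsto v'$. By Lemma \ref{lem:lift}, $\Gamma\cong\Aut(\DD)/\langle z\rangle$. An involution $g$ of $\DD$ cannot exchange adjacent vertices, so $gv\in\{v,v'\}$ for all $v$. If $gv=v$ and $gw=w'$, then $\sigma(v,w)=\sigma(v,w')$, which is false. Thus $z$ is the only involution of $\Aut(\DD)$, and (F1) applies.

(3) Suppose $\Gamma$ contains a Klein four-group $V$. By (1), the orbits of $V$ have four elements. On such an orbit $V$ permutes the three-element subsets transitively, so there are at most two $V$-invariant hypertournaments. These are $\HH_4$ and its negative, which is isomorphic to $\HH_4$. Hence there is no such $V$. A nontrivial 2-group has a central involution, so a Sylow 2-subgroup has at most one involution. Now apply (F1).
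\end{proof}

\section{Witnesses for small structures}\label{sec:small}

\subsection{Paley 2-covers.}\label{sec:paley}

Let $K$ be a finite field of order $q\equiv3\pmod4$, with quadratic character $\chi$. Take as vertices the nonzero vectors of $K^2$ modulo multiplication by nonzero squares, and put
\[
\sigma(u,v)=\chi(\det(u,v))
\]
for linearly independent $u,v$. Since $\chi(-1)=-1$, this is a 2-cover in which the twin of $v$ is $-v$. Its quotient $\mathbb P_K$ has vertex set $\Pl(K)$. The link of $\infty$ is the Paley tournament, in which $x\to y$ if and only if $\chi(y-x)=1$.

The group $\SL_2(K)$ acts on the 2-cover, and $\PSL_2(K)$ acts on $\mathbb P_K$. The latter action is 2-transitive. It is also free on positive triples, and there are $q(q^2-1)/2=|\PSL_2(K)|$ of these. Therefore:
\begin{equation}\label{eq:paley}
\text{every partial automorphism of $\mathbb P_K$ on at most 3 vertices is induced by $\PSL_2(K)$.}
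\end{equation}

\subsection{At most four vertices.}

\begin{prop}\label{prop:small}
Every even hypertournament with at most four vertices has an even witness with at most eight vertices.
\end{prop}

\begin{proof}
The group $A_4$ is 2-transitive on $\HH_4$, and it is transitive on the twelve positive triples. So $\HH_4$ is a witness for itself and for all its substructures. This leaves only $\CC_4$.

The matrix $\left(\begin{smallmatrix}3&-1\\1&0\end{smallmatrix}\right)$ gives an element $t$ of order 4 in $\PSL_2(7)$. By Lemma \ref{lem:sylow}(1), its orbits on $\mathbb P_{\F_7}$ have four elements. Such an orbit is even and has a 4-cycle as an automorphism, so it is a copy of $\CC_4$. Its automorphisms are induced by powers of $t$, and its other partial automorphisms extend by \eqref{eq:paley}.
\end{proof}

\section{Failures of the Hrushovski property}\label{sec:fail}

\subsection{Odd realizations.}

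We will pass to quotients of the automorphism group of a witness. For this it is convenient to forget the structure on the witness and keep only the action.

\begin{definition}
An \textbf{odd realization} of a finite hypertournament $\XX$ is an action of a finite group $\Gamma$ on a set $\Omega\supseteq X$ such that:
\begin{itemize}
\item[(O)] the stabilizer of every point of $\Omega$ has odd order;
\item[(R)] every partial automorphism of $\XX$ defined on at most four vertices is induced by an element of $\Gamma$.
\end{itemize}
\end{definition}

By Lemma \ref{lem:sylow}(1), the automorphism group of a witness gives an odd realization. An odd realization of $\XX$ is also one for each substructure of $\XX$. We write $\Gamma_a,\Gamma_{ab},\dots$ for pointwise stabilizers.

\begin{lemma}\label{lem:odd}
Let $(\Gamma,\Omega)$ be an odd realization of $\XX$.
\begin{enumerate}
\item Let $\pi$ be an automorphism of order $d\in\{2,4\}$ of a substructure of $\XX$ with at most four vertices. Then $\pi$ or $\pi^{-1}$ is induced by an element of $\Gamma$ of order exactly $d$.
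\item Let $N$ be a normal subgroup of $\Gamma$ of odd order. Then $X$ maps injectively to the set $\Omega/N$ of $N$-orbits, and $(\Gamma/N,\Omega/N)$ is an odd realization of $\XX$.
\item If $|X|\geq3$, then $\Gamma$ has no normal subgroup of odd order with quotient a 2-group.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Let $g$ induce $\pi$, and let $h$ be an odd power of $g$ whose order is a power of 2. Then $h$ induces $\pi$ or $\pi^{-1}$. The element $h^d$ fixes a point, so it is trivial by (O).

(2) The stabilizer in $\Gamma$ of the orbit $Na$ is $\Gamma_aN$, which has odd order. This gives (O) for the quotient. Two distinct vertices $a,b\in X$ are exchanged by some $g\in\Gamma$, and such a $g$ has even order. If $Na=Nb$, then $g\in\Gamma_aN$, a contradiction. So $X$ maps injectively, and (R) passes to the quotient.

(3) Otherwise (2) gives an odd realization by a 2-group. But some element of that group must permute three vertices of $X$ cyclically.
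\end{proof}

\subsection{$\HH_4$-free hypertournaments.}

\begin{proof}[Proof of Theorem \ref{thm:hyper}(2)]
A hypertournament with at most two vertices is its own witness. Suppose that $\XX$ has three distinct vertices $a,b,c$ and an $\HH_4$-free witness with automorphism group $\Gamma$. By Lemma \ref{lem:sylow}(3), (F2) and (F3), the group $\Gamma/O(\Gamma)$ has at most one involution. By Lemma \ref{lem:odd}(2), it gives an odd realization of $\XX$. By Lemma \ref{lem:odd}(1), it contains an involution sending $a$ to $b$ and an involution sending $a$ to $c$. These are distinct, a contradiction.
\end{proof}

\subsection{Even hypertournaments on five vertices.}

The next lemma contains everything that we use about five vertices.

\begin{lemma}\label{lem:five}
The vertices of an even hypertournament on five vertices can be named $x,y,w,b,c$ so that the following hold, where $S=\{x,y,w\}$.
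\begin{enumerate}
\item The map which fixes $S$ pointwise and sends $b$ to $c$ is a partial automorphism.
\item For all distinct $s,t\in S$, the set $\{b,c,s,t\}$ is a copy of $\CC_4$.
\item The permutation $(x\,y)(w\,b)$ is an automorphism of $S\cup\{b\}$, and $(x\,y)(w\,c)$ is an automorphism of $S\cup\{c\}$.
\end{enumerate}
\end{lemma}

\begin{proof}
We first find $b,c$ such that $\omega(b,c,s)$ is constant for $s$ in the set $S$ of the other three vertices. Consider the link of a vertex $o$. Of the four tournaments on four vertices, three have a source or a sink. In that case let $c$ be such a vertex and put $b=o$.

The fourth tournament is a 3-cycle with one vertex replaced by an edge $\{b,c\}$. Each of its two other vertices $s$ satisfies $\omega(b,o,s)=\omega(c,o,s)$. Then \eqref{eq:even} gives $\omega(b,c,s)=\omega(b,c,o)$, as required.

Now \eqref{eq:even} gives $\omega(b,s,t)=\omega(c,s,t)$ for distinct $s,t\in S$, which is (1). In $\{b,c,s,t\}$, the link of $b$ has $c$ as a source or a sink, so it is transitive. This proves (2). Finally, both $\CC_4$ and $\HH_4$ have an automorphism of order 2 without fixed points. Name the elements of $S$ so that $(x\,y)(w\,b)$ is such an automorphism of $S\cup\{b\}$. The rest of (3) follows from (1).
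\end{proof}

\begin{prop}\label{prop:main}
An even hypertournament on five vertices has no odd realization by a group whose Sylow 2-subgroups are cyclic or dihedral.
\end{prop}

\begin{proof}
Suppose that $(\Gamma,\Omega)$ is such a realization of $\XX$. By Lemma \ref{lem:odd}(2), we may assume that $O(\Gamma)=1$. By Lemma \ref{lem:odd}(3), $\Gamma$ is not a 2-group. So (F2) and (F4) show that the Sylow 2-subgroups are dihedral, and that either
\[
\Gamma\cong A_7\qquad\text{or}\qquad\PSL_2(q)\leq\Gamma\leq\PGaL_2(q)\ \text{ with $q$ odd}.
\]

Name the vertices as in Lemma \ref{lem:five}. By (R) there are $g,k\in\Gamma$ with
\begin{equation}\label{eq:gk}
gx=x,\quad gy=w,\qquad\text{and}\qquad k\in\Gamma_{xyw},\quad kb=c.
\end{equation}
By Lemma \ref{lem:odd}(1), there are involutions $u_1,u_2\in\Gamma$ inducing $(x\,y)(w\,b)$ and $(x\,y)(w\,c)$, respectively. Put $h=u_1u_2$. Since $hw=u_1c\neq u_1b=w$, we have
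\begin{equation}\label{eq:h}
h\in\Gamma_{xy}\qquad\text{and}\qquad hw\neq w.
\end{equation}

\medskip\noindent
\textbf{Case 1: $\Gamma\cong A_7$.} The elements $g,h,k$ show that the inclusions
\[
\Gamma_x>\Gamma_{xy}>\Gamma_{xyw}>\Gamma_{xywb}
\]
are strict. So the odd number $|\Gamma_x|$ has at least three prime factors, counted with multiplicity. This contradicts Lemma \ref{lem:groups}(1).

\medskip
From now on $\PSL_2(q)\leq\Gamma\leq\PGaL_2(q)$. Let $p$ be the characteristic. Put $L=\Gamma\cap\PGL_2(q)$, and $L_a=\Gamma_a\cap L$ for $a\in\Omega$. The subgroup $L$ is normal in $\Gamma$, with cyclic quotient. The image of $h=u_1u_2$ in $\Gamma/L$ has order at most 2, while $h$ has odd order by (O). Hence $h\in L$. The group $L_x$ has odd order, so by (F5) one of the next two cases applies.

\medskip\noindent
\textbf{Case 2: $L_x$ is cyclic.} Conjugation by $g$ sends $L_x\cap L_y$ to $L_x\cap L_w$. These are therefore subgroups of the same order in a cyclic group, so they are equal. But $h$ lies in the first and not in the second, by \eqref{eq:h}.

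\medskip\noindent
\textbf{Case 3: $L_x$ fixes exactly one point of $\Pl(\F_q)$.} For $a$ in the orbit $\Gamma x$, which contains $X$, let $\varphi(a)$ be the unique fixed point of $L_a$. The map $\varphi$ is $\Gamma$-equivariant. Any ordered pair of distinct vertices of $X$ can be sent to any other by an element of $\Gamma$. Hence $\varphi$ is either constant or injective on $X$.

Suppose it is constant, with value $e$. Every element of $\Gamma$ which induces a nonempty partial automorphism of $\XX$ then fixes $e$. So the stabilizer of $e$ in $\Gamma$, acting on $\Omega$, is again an odd realization. This contradicts Lemma \ref{lem:groups}(2) and Lemma \ref{lem:odd}(3).

Thus $\varphi$ is injective on $X$. Consider a copy of $\CC_4$ in $\XX$. By Lemma \ref{lem:odd}(1), an element of order 4 in $\Gamma$ permutes its vertices cyclically. This element lies in $\PGL_2(q)$, by Lemma \ref{lem:groups}(3). Let $p_1,p_2,p_3,p_4$ be the images of the four vertices under $\varphi$, in the order of this cycle. The cross-ratio
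\[
\lambda=\frac{(p_1-p_2)(p_3-p_4)}{(p_1-p_4)(p_3-p_2)}
\]
is invariant under $\PGL_2(q)$, and shifting the indices by one replaces it with $\lambda^{-1}$. The four points are distinct, so $\lambda\neq1$, and therefore $\lambda=-1$. In particular, the cross-ratio of these four points in any order belongs to $\F_p$.

Choose the coordinate on the line so that $\varphi(b),\varphi(c),\varphi(x)$ are $0,\infty,1$. By Lemma \ref{lem:five}(2), the sets $\{b,c,x,y\}$ and $\{b,c,x,w\}$ are copies of $\CC_4$. Hence $\varphi(y),\varphi(w)\in\F_p$, and so $\varphi(X)\subseteq\Pl(\F_p)$. After a further change of coordinate by an element of $\PGL_2(p)$, we have
\[
\varphi(S)=\{0,1,\infty\}\qquad\text{and}\qquad\varphi(X)\subseteq\Pl(\F_p).
\]
The element $k$ of \eqref{eq:gk} fixes $0$, $1$ and $\infty$, so it acts on the line as a field automorphism. It therefore fixes $\Pl(\F_p)$ pointwise. This gives $\varphi(c)=k\varphi(b)=\varphi(b)$, contradicting the injectivity of $\varphi$ on $X$.
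\end{proof}

\begin{proof}[Proof of Theorems \ref{thm:hyper}(1) and \ref{thm:cover}]
An even hypertournament with at most four vertices has an even witness, by Proposition \ref{prop:small}. Suppose that one with at least five vertices had an even witness $\YY$. By Lemma \ref{lem:sylow}, $\Aut(\YY)$ would have cyclic or dihedral Sylow 2-subgroups, and it would give an odd realization of each five-vertex substructure. This contradicts Proposition \ref{prop:main}, and proves Theorem \ref{thm:hyper}(1). Theorem \ref{thm:cover} follows by Proposition \ref{prop:transfer}.
\end{proof}

\subsection{The corollary for homogeneous hypertournaments.}

Besides $\CC_4$ and $\HH_4$ there is just one hypertournament on four vertices, and it is not even; see \cite{CHKN,Ko}.

\begin{cor}\label{cor:hyper}
If the age of an infinite hypertournament is a Hrushovski class, then it contains all three hypertournaments on four vertices.
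\end{cor}

\begin{proof}
It contains $\HH_4$ by Theorem \ref{thm:hyper}(2), and the non-even one by Theorem \ref{thm:hyper}(1). For $\CC_4$, order the vertices and colour the increasing triples by $\omega$. Ramsey's theorem gives a monochromatic set of four vertices, which is a copy of $\CC_4$.
\end{proof}

In particular the Hrushovski property fails for each class of 3-hypertournaments from \cite{Su} in which $\HH_4$ is forbidden.

\section{Locally finite subgroups}\label{sec:lf}

\begin{proof}[Proof of Theorem \ref{thm:group}]
(1) Let $K$ be the union of the fields of order $3^{3^n}$. All these orders are congruent to 3 modulo 4. The extensions between the fields have odd degree, so their quadratic characters are compatible. The construction of \S\ref{sec:paley} therefore gives a 2-cover with quotient $\mathbb P_K$. The locally finite group $\SL_2(K)$ acts faithfully on this 2-cover, and \eqref{eq:paley} still holds.

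We check that the 2-cover is isomorphic to $\hTT$. Fix $m$. For distinct $a_1,\dots,a_m\in\F_q$ and signs $\varepsilon_1,\dots,\varepsilon_m$, Weil's bound shows that
\[
\big|\{x\in\F_q:\chi(x-a_i)=\varepsilon_i\text{ for all }i\}\big|=2^{-m}q+O_m(\sqrt q),
\]
as in the argument of Graham and Spencer \cite{GS}. So the link of $\infty$ in $\mathbb P_K$ satisfies the extension axioms of the generic tournament.

The same is true of the link of a vertex $o$ in the quotient of $\hTT$. Indeed, $\omega(o,x,y)=\sigma(o,x)\sigma(x,y)\sigma(y,o)$, and $x$ can be chosen in $\TT^\omega$ with any prescribed edges to finitely many vertices. The two links are thus isomorphic. Hence so are the two quotients and, by Lemma \ref{lem:lift}, the two 2-covers.

A partial automorphism $\phi$ of the 2-cover on at most three vertices induces one of $\mathbb P_K$, which extends to an element of $\PSL_2(K)$. Its two preimages in $\SL_2(K)$ are its two lifts, and one of them extends $\phi$. So $\SL_2(K)$ has the same orbits on triples as $G$.

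(2) Let $\Lambda$ be a subgroup of either kind. Every finitely generated subgroup of $\Lambda$ has finite orbits. Suppose that $\Lambda$ has the same orbits as $G$ on quadruples. Take five pairs of twins in $\hTT$, forming a 2-cover $\CC$ with quotient $\XX$.

Each partial automorphism of $\XX$ on at most four vertices lifts to a partial automorphism of $\CC$. Restrict the lift to one vertex from each pair of twins. By homogeneity and our assumption, the restriction extends to an element of $\Lambda$. Finitely many elements of $\Lambda$ are needed in this way; let $\Lambda_0$ be the subgroup they generate.

The set $\Lambda_0\cdot C$ is finite and closed under taking twins, so it is a finite 2-cover. Let $\YY$ be its quotient. By Lemma \ref{lem:sylow}, $\Aut(\YY)$ gives an odd realization of $\XX$ and has cyclic or dihedral Sylow 2-subgroups. This contradicts Proposition \ref{prop:main}.

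Finally, a dense subgroup has the same orbits as $G$ on all finite tuples, which gives the last assertion. Amenability and unique ergodicity are proved in \cite{PS}.
\end{proof}

\section{Conclusion and open questions}

Our obstruction needs automorphisms which exchange two pairs of twins. These disappear once a vertex is named, since the stabilizer of a vertex in $\Aut(\hTT)$ is isomorphic to $\Aut(\TT^\omega)$. So the argument has no bearing on the problem of Herwig and Lascar. For the same reason, Theorem \ref{thm:cover} does not classify the members of $\hT$ in which some twins are missing.

\begin{question}
Which members of $\hT$ that are not closed under taking twins have a witness in $\hT$?
\end{question}

Four homogeneous 3-hypertournaments are defined by constraints on four vertices \cite{CHKN}. Corollary \ref{cor:hyper} rules out the Hrushovski property for all of them except the generic one. In the generic case, Lemma \ref{lem:odd} still applies, but Lemma \ref{lem:sylow} gives no restriction on the Sylow 2-subgroups.

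\begin{question}
Does every finite cyclic order have a witness among all finite 3-hypertournaments?
\end{question}

Theorem \ref{thm:group} shows that the amenability of $\Aut(\hTT)$ cannot be explained by compact subgroups. It might still be explained by a countable one.

\begin{question}
Does $\Aut(\hTT)$ have a dense subgroup which is amenable as a discrete group?
\end{question}

\end{document}
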